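\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\tm}{^{\intercal}}
\newcommand{\br}{\dot\rho}
\newcommand{\ba}{\dot\alpha}
\newcommand{\bv}{\dot v}
\newcommand{\bH}{\dot H}
\newcommand{\bh}{\dot{\mathcal H}}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\title[Plasma-vacuum interface]{A short proof of the weak stability of the two-dimensional plasma-vacuum interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

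\begin{document}

\begin{abstract}
We consider a rectilinear interface between a two-dimensional ideal compressible plasma and a vacuum governed by the Maxwell equations. Catania, D'Abbicco and Secchi showed that, in the absence of resonances, the linearized problem obeys an energy estimate with the loss of one derivative. Their proof locates the roots of the Lopatinski\u{\i} determinant and constructs degenerate Kreiss symmetrizers.

We give a short, self-contained proof which needs neither step. The front solves a scalar equation whose symbol, divided by that of the material derivative, is a sum of two terms with positive real part. This bounds the symbol from below at all frequencies at once. The argument needs fewer assumptions on the basic state and gives the optimal dependence of the constant on the speed of light. We also show that the remaining non-resonance condition is necessary.
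\end{abstract}

\maketitle

\section{Introduction}

A perfectly conducting fluid bounded by a vacuum is the basic model of magnetic confinement in fusion devices, and it also describes the surface of a magnetized star; see \cite{Goed}. If the displacement current in the vacuum is neglected, the free boundary problem is locally well-posed in three dimensions when the magnetic fields on the two sides are not collinear \cite{SeTr}, and in two dimensions when they do not vanish together \cite{MSTTY}. With the full Maxwell system, a strong vacuum electric field can make the three-dimensional problem ill-posed, while a weak one still allows a priori estimates \cite{CDS14,MT,T12}.

The two-dimensional problem with the full Maxwell system was studied by Catania, D'Abbicco and Secchi \cite{CDS16}. They proved that the linearization about a non-resonant rectilinear interface satisfies an $L^2$ estimate with the loss of one tangential derivative. Their proof follows the method of \cite{CS}. The interior source is removed by solving an auxiliary boundary value problem, and the roots of the Lopatinski\u{\i} determinant are found from a quartic equation. Then interior frequencies, regular boundary frequencies, roots, glancing points and three kinds of poles are treated separately, and the local estimates are joined by a partition of unity.

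Later, Trakhinin \cite{T24} proved the well-posedness of the linearized problem with variable coefficients by a secondary symmetrization of the Maxwell system, assuming that at least one of the two magnetic fields does not vanish. Secchi, Trakhinin and Wang \cite{STW} solved the nonlinear relativistic problem in two dimensions under the same condition. This condition admits resonant states, for which the estimate of \cite{CDS16} is false (Proposition~\ref{prop:sharp} below). That estimate is therefore a different statement, and any proof of it must use the non-resonance condition.

In this paper we prove the estimate of \cite{CDS16} directly. After a Laplace--Fourier transform, we test the equations on each side of the interface against one decaying exponential. This gives a scalar equation for the front, with symbol
\[
\Delta=\mu Z+\bh^2\omega_2 .
\]
Here $\mu$ is the symbol of the material derivative, $Z$ is the impedance of the plasma, $\bh$ is the vacuum magnetic field, and $\omega_2$ is the decay rate of the vacuum mode. Both $Z$ and $\omega_2/\mu$ have positive real part, with explicit lower bounds, so they cannot cancel. These bounds are uniform near poles, roots and glancing points, which never have to be identified. The non-resonance condition enters only through one limit, at zero time frequency.

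Several ingredients come from earlier work. The normal modes are those of \cite{CDS16}. Reduction to a scalar equation for the front was used for vortex sheets by Morando, Secchi and Trebeschi \cite{MST}; see also \cite{MSTT} for an incompressible plasma. Chen, Hu and Wang \cite{CHW} avoided Kreiss symmetrizers in elastodynamics by isolating the outgoing modes, and \cite{GMWZ} gives a proof without them for symmetric problems under the uniform Lopatinski\u{\i} condition. The positivity of an impedance is a classical consequence of energy conservation. The positivity of $\Re(\omega_2/\mu)$ is a frequency-space form of Trakhinin's secondary symmetrization \cite{T12}, with the choice of parameter made in \cite{CDS14,MT}. Our contribution is to combine the two inequalities in a form strong enough to replace the microlocal analysis.

Section~\ref{sec:form} recalls the linearized problem and Section~\ref{sec:main} states the result. In Section~\ref{sec:red} we reduce it to an estimate on the half-line. Section~\ref{sec:modes} treats the two normal modes, Section~\ref{sec:lop} bounds $\Delta$ from below, and Section~\ref{sec:energy} completes the proof. Appendix~\ref{app}, on which the proof does not depend, shows that the result is optimal in two respects.

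\section{Formulation of the problem}\label{sec:form}

We use the linearized problem derived in \cite[Section 2]{CDS16}. In the basic state the interface is $\{x_1=0\}$. The plasma has density $\br$, sound speed $\dot c$, velocity $(0,\bv)$ and magnetic field $(0,\bH)$. The vacuum has magnetic field $(0,\bh)$ and no electric field. We set $\ba=(\br\dot c^2)^{-1}$, and $\eps>0$ denotes the inverse of the nondimensional speed of light.

The vacuum is reflected onto the plasma side, so all equations hold in $\Omega=\{(t,x_1,x_2)\in\R^3:x_1>0\}$, with boundary $\Gamma\simeq\R^2$. The unknowns are the front $\varphi$ and $V=(U,\Wc)$, where
\[
U=(q,v_1,v_2,H_1,H_2)\tm,\qquad \Wc=(\Hc_1,\Hc_2,\Ec)\tm
\]
are the perturbations of the total pressure, velocity and magnetic field of the plasma, and of the magnetic and electric fields in the vacuum. The noncharacteristic part of $V$ is $V^\nc=(q,v_1,\Hc_2,\Ec)$.

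The interior equations $\mathcal LV=f=(f^+,f^-)$ are
\begin{equation}\label{eq:int}
A_0\p_tU+A_1\p_1U+A_2\p_2U=f^+,\qquad
\eps\p_t\Wc+B_1\p_1\Wc+B_2\p_2\Wc=f^-,
\end{equation}
with the real symmetric matrices
\[
A_0=\begin{pmatrix}
\ba&0&0&0&-\ba\bH\\ 0&\br&0&0&0\\ 0&0&\br&0&0\\ 0&0&0&1&0\\ -\ba\bH&0&0&0&1+\ba\bH^2
\end{pmatrix},\qquad
A_1=\begin{pmatrix}
0&1&0&0&0\\ 1&0&0&0&0\\ 0&0&0&0&0\\ 0&0&0&0&0\\ 0&0&0&0&0
\end{pmatrix},
\]
\[
A_2=\bv A_0+\begin{pmatrix}
0&0&1&0&0\\ 0&0&0&-\bH&0\\ 1&0&0&0&-\bH\\ 0&-\bH&0&0&0\\ 0&0&-\bH&0&0
\end{pmatrix},\quad
B_1=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
B_2=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix}.
\]
The boundary conditions $\mathcal B(V^\nc,\varphi)=g$ on $\Gamma$ are
\begin{equation}\label{eq:bc}
(\p_t+\bv\p_2)\varphi-v_1=g_1,\qquad q-\bh\Hc_2=g_2,\qquad \Ec+\eps\bh\p_t\varphi=g_3 .
\end{equation}
No divergence constraint is imposed. It is convenient to divide the Maxwell system and the last boundary condition by $\eps$, so we set
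\[
F=(F^+,F^-):=(f^+,\eps^{-1}f^-),\qquad G:=(g_1,g_2,\eps^{-1}g_3).
\]

\section{Main results}\label{sec:main}

\begin{Def}
For $\gamma\ge1$ let $H^s_\gamma=e^{\gamma t}H^s$ and $L^2_\gamma=H^0_\gamma$. We denote by $\widehat u$ the unitary Fourier transform of $e^{-\gamma t}u$ in $(t,x_2)$, with dual variables $(\delta,\eta)$, and we set
\[
\|u\|^2_{H^s_\gamma(\Gamma)}=\int_{\R^2}(\gamma^2+\delta^2+\eta^2)^s|\widehat u|^2\,d\delta\,d\eta,\qquad
\|u\|^2_{L^2(H^s_\gamma)}=\int_0^\infty\|u(\cdot,x_1,\cdot)\|^2_{H^s_\gamma(\Gamma)}\,dx_1 .
\]
\end{Def}

\textbf{Assumptions on the basic state.} Throughout the paper,
\begin{equation}\label{eq:hyp}
\br>0,\qquad \ba>0,\qquad \bh\ne0 .
\end{equation}
In particular $A_0$ is positive definite. We put $z=\br\bv^2$ and call the basic state \emph{resonant} if $z>\bH^2$ and
\begin{equation}\label{eq:res}
(z-\bH^2)\bigl((1+\ba\bH^2)z-\bH^2\bigr)=\bh^4(1-\ba z).
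\end{equation}

\begin{Thm}\label{thm}
Assume that the basic state satisfies \eqref{eq:hyp} and is not resonant. Let $\eps_0\in(0,1]$ satisfy $\eps_0|\bv|<1$. There is a constant $C$ such that, for all $0<\eps\le\eps_0$, $\gamma\ge1$ and $(V,\varphi)\in H^2_\gamma(\Omega)\times H^2_\gamma(\Gamma)$,
\begin{equation}\label{eq:main}
\gamma\|V\|^2_{L^2_\gamma(\Omega)}+\|V^\nc|_{x_1=0}\|^2_{L^2_\gamma(\Gamma)}+\|\varphi\|^2_{H^1_\gamma(\Gamma)}
\le C\Bigl(\frac1{\gamma^3}\|F\|^2_{L^2(H^1_\gamma)}+\frac1{\gamma^2}\|G\|^2_{H^1_\gamma(\Gamma)}\Bigr).
\end{equation}
In particular, with $C_\eps=C\eps^{-2}$, the left-hand side of \eqref{eq:main} is at most
\begin{equation}\label{eq:CDS}
C_\eps\Bigl(\frac1{\gamma^3}\|\mathcal LV\|^2_{L^2(H^1_\gamma)}+\frac1{\gamma^2}\|\mathcal B(V^\nc,\varphi)\|^2_{H^1_\gamma(\Gamma)}\Bigr).
\end{equation}
\end{Thm}

\begin{Rem}
The bound \eqref{eq:CDS} is the estimate of \cite[Theorem 1]{CDS16}, and the hypotheses made there imply ours. They include \eqref{eq:hyp} and require, when $\bH^2<\min\{\ba^{-1},z\}$, that
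\[
z\ne\frac{\ba(\bH^4-\bh^4)+2\bH^2\pm\sqrt{\ba^2(\bH^4-\bh^4)^2+4\bh^4}}{2(1+\ba\bH^2)} .
\]
These two numbers are the roots of \eqref{eq:res}. At a resonant state the left-hand side of \eqref{eq:res} is positive, so $\bH^2<z<\ba^{-1}$ and the requirement is violated. We do not need the five other conditions of \cite{CDS16}, namely $\bv\neq0$, $\bH\neq0$, $\ba\bH^2\ne1$, $z\ne\bH^2$ and $(1+\ba\bH^2)z\ne\bH^2$.
\end{Rem}

\begin{Rem}
In the statement of \cite{CDS16} the constant is introduced before $\eps$. It must be understood to depend on $\eps$: by Proposition~\ref{prop:sharp}, any admissible constant in \eqref{eq:CDS} is at least a fixed multiple of $\eps^{-2}$. The estimate that holds uniformly in $\eps$ is \eqref{eq:main}.
\end{Rem}

\section{Some reductions}\label{sec:red}

\textbf{Passing to a fixed frequency.} For $\gamma>0$ and $\delta,\eta\in\R$ we set
\[
\tau=\gamma+i\delta,\qquad \mu=\tau+i\bv\eta,\qquad k=(|\tau|^2+\eta^2)^{1/2}.
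\]
We write $X\lesssim Y$, or $X=O(Y)$, if $|X|\le CY$ with $C$ depending only on the basic state and $\eps_0$. Thus
\begin{equation}\label{eq:triv}
\gamma\le|\tau|\le k,\qquad 0<|\mu|\lesssim k\lesssim|\mu|+|\eta| .
\end{equation}
A prime denotes $d/dx_1$, a star denotes the conjugate transpose, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

For almost every $(\delta,\eta)$, the transform $\widehat V$ belongs to $H^1(0,\infty)$. Dropping the hats, \eqref{eq:int} and \eqref{eq:bc} become
\begin{gather}
A_1U'+(\tau A_0+i\eta A_2)U=F^+,\qquad
\eps^{-1}B_1\Wc'+(\tau I+i\eta\eps^{-1}B_2)\Wc=F^-,\label{eq:ode}\\
\mu\varphi-v_1=G_1,\qquad q-\bh\Hc_2=G_2,\qquad \eps^{-1}\Ec+\bh\tau\varphi=G_3 .\label{eq:odebc}
\end{gather}
In \eqref{eq:odebc} and from now on, $q,v_1,\Hc_2,\Ec$ stand for values at $x_1=0$. Theorem~\ref{thm} follows by integrating the next estimate in $(\delta,\eta)$.

\begin{Prop}\label{prop:freq}
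Under the assumptions of Theorem~\ref{thm}, let $V\in H^1(0,\infty)$ and $\varphi\in\C$ satisfy \eqref{eq:ode} and \eqref{eq:odebc}, and put $N=|G|+\gamma^{-1/2}\|F\|$. Then
\[
\gamma\|V\|^2+|V^\nc(0)|^2+k^2|\varphi|^2\lesssim\frac{k^2}{\gamma^2}\,N^2 .
\]
\end{Prop}

\textbf{Symmetric systems on the half-line.} The following lemma applies to both systems in \eqref{eq:ode}.

\begin{Lem}\label{lem:half}
Let $S_0,S_1,S_2$ be real symmetric matrices with $S_0>0$, and let $P=\tau S_0+i\eta S_2$. Let $u\in H^1(0,\infty)$ solve $S_1u'+Pu=w$. Then
\begin{equation}\label{eq:energy}
\gamma\|u\|^2\le C\bigl(|u(0)^*S_1u(0)|+\gamma^{-1}\|w\|^2\bigr).
\end{equation}
If $(P+\lambda S_1)r=0$ for some $\lambda\in\C$ and $r\ne0$, then
\begin{equation}\label{eq:flux}
\gamma\,r^*S_0r=-(\Re\lambda)\,r^*S_1r ,
\end{equation}
and hence $\Re\lambda\ne0$. If moreover $\Re\lambda>0$, then
\begin{equation}\label{eq:test}
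|r\tm S_1u(0)|^2\le C\,|r^*S_1r|\,\gamma^{-1}\|w\|^2 .
\end{equation}
The constant $C$ depends only on the least eigenvalue of $S_0$.
\end{Lem}

\begin{proof}
Integrating $\frac12(u^*S_1u)'+\gamma u^*S_0u=\Re(u^*w)$ and using Young's inequality gives \eqref{eq:energy}. Identity \eqref{eq:flux} is the real part of $r^*(P+\lambda S_1)r=0$.

By symmetry, $r\tm P=-\lambda r\tm S_1$, so that $(e^{-\lambda x_1}r\tm S_1u)'=e^{-\lambda x_1}r\tm w$. Integration and the Cauchy--Schwarz inequality give
\[
|r\tm S_1u(0)|^2\le\frac{|r|^2}{2\Re\lambda}\,\|w\|^2 ,
\]
and $|r|^2/\Re\lambda\le C|r^*S_1r|/\gamma$ by \eqref{eq:flux}.
\end{proof}

\section{Normal modes analysis}\label{sec:modes}

\textbf{The plasma.} We set
\[
a=\br\mu^2+\bH^2\eta^2,\qquad b=\ba\br\mu^2+\eta^2,\qquad d=\br\mu^2+\bH^2b .
\]
None of these vanishes, because $\Re\mu>0$ implies $\mu^2\notin(-\infty,0]$. With the notation $p=r_1-\bH r_5$, the system $(\tau A_0+i\eta A_2+\lambda A_1)r=0$ reads
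\begin{gather*}
\ba\mu p+\lambda r_2+i\eta r_3=0,\qquad \lambda r_1+\br\mu r_2-i\eta\bH r_4=0,\qquad i\eta p+\br\mu r_3=0,\\
\mu r_4-i\eta\bH r_2=0,\qquad \mu(r_5-\ba\bH p)-i\eta\bH r_3=0 .
\end{gather*}
If $\lambda^2=ab/d$, it is solved by
\begin{equation}\label{eq:r}
r(\lambda)=\Bigl(-\frac a{\mu\lambda},\ 1,\ \frac{i\eta\lambda}b,\ \frac{i\eta\bH}\mu,\ -\frac{\bH\lambda}\mu\Bigr)\tm ,
\end{equation}
as one checks after noting that $a/\lambda=d\lambda/b$, and so $p=-\br\mu\lambda/b$. By Lemma~\ref{lem:half}, $\Re\lambda\ne0$. We may therefore define $\omega_1$ and $Z$ by
\begin{equation}\label{eq:Z}
\omega_1^2=\frac{ab}d,\qquad \Re\omega_1>0,\qquad Z=\frac a{\mu\omega_1}.
\end{equation}

\begin{Lem}\label{lem:plasma}
We have
\[
\Re Z\gtrsim\frac\gamma k\,(1+|Z|^2),\qquad q=Zv_1+O\bigl((1+|Z|)N\bigr).
\]
\end{Lem}

\begin{proof}
Let $r=r(\omega_1)=(-Z,1,\dots)\tm$. Then $r^*A_1r=-2\Re Z$ and $r\tm A_1U(0)=q-Zv_1$, so the second claim follows from \eqref{eq:test}.

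The equation for $r$ gives $|\omega_1|\,|A_1r|\lesssim k|r|$, and $|A_1r|^2=1+|Z|^2\le|r|^2$. Hence $|\omega_1|(1+|Z|^2)\lesssim k|r|^2$. By \eqref{eq:flux},
\[
2\Re Z=\frac{\gamma\,r^*A_0r}{\Re\omega_1}\gtrsim\frac{\gamma|r|^2}{|\omega_1|}\gtrsim\frac\gamma k\,(1+|Z|^2).\qedhere
\]
\end{proof}

\textbf{The vacuum.} Since $\tau^2\notin(-\infty,0]$, we may define $\omega_2$ by
\[
\omega_2^2=\eps^2\tau^2+\eta^2,\qquad\Re\omega_2>0 .
\]
With $k_\eps=(\eps^2|\tau|^2+\eta^2)^{1/2}$ we have $|\omega_2|\le k_\eps\le k$.

\begin{Lem}\label{lem:vacuum}
We have
\[
\Re(\bar\mu\omega_2)\gtrsim\gamma|\eta|,\qquad \tau\Hc_2=\omega_2\,\eps^{-1}\Ec+O(kN).
\]
\end{Lem}

\begin{proof}
The vector $r=(i\eta,\omega_2,-\eps\tau)\tm$ satisfies $(\eps\tau I+i\eta B_2+\omega_2B_1)r=0$. We apply \eqref{eq:test} with $S_0=I$ and $S_j=\eps^{-1}B_j$ for $j=1,2$. Since $r\tm S_1\Wc(0)=\omega_2\eps^{-1}\Ec-\tau\Hc_2$ and $|r^*S_1r|\le2|\omega_2||\tau|\le2k^2$, the second claim follows.

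Write $\omega_2=s+i\sigma$. Then $s\sigma=\eps^2\gamma\delta$ and $2s^2=|\omega_2|^2+\eps^2(\gamma^2-\delta^2)+\eta^2$. Therefore
\begin{align*}
2s\Re(\bar\mu\omega_2)&=2\gamma s^2+2s\sigma(\delta+\bv\eta)\\
&=\gamma\bigl(|\omega_2|^2+k_\eps^2+2\eps^2\bv\delta\eta\bigr)\ \ge\ \gamma(1-\eps_0|\bv|)\,k_\eps^2 ,
\end{align*}
where we used $2\eps|\delta\eta|\le k_\eps^2$. As $0<s\le k_\eps$ and $|\eta|\le k_\eps$, the first claim follows.
\end{proof}

\section{The Lopatinski\u{\i} determinant}\label{sec:lop}

We define
\[
\Delta=\mu Z+\bh^2\omega_2 .
\]
This function is positively homogeneous of degree one in $(\tau,\eta)$. It is the determinant of \cite{CDS16}, up to a factor that does not vanish for $\gamma>0$.

\begin{Lem}\label{lem:lop}
We have $|\Delta|\gtrsim\gamma(1+|Z|)$.
\end{Lem}

\begin{proof}
By \eqref{eq:triv}, $k^2\lesssim|\mu|^2+k|\eta|$. Lemmas~\ref{lem:plasma} and \ref{lem:vacuum} then give
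\begin{align*}
|\mu||\Delta|\ge\Re(\bar\mu\Delta)&=|\mu|^2\Re Z+\bh^2\Re(\bar\mu\omega_2)
\gtrsim\frac\gamma k\bigl(|\mu Z|^2+|\mu|^2+k|\eta|\bigr)\\
&\gtrsim\frac\gamma k\bigl(|\mu Z|+k\bigr)^2\ge\gamma\bigl(|\mu Z|+k\bigr)\gtrsim\gamma|\mu|\,(1+|Z|).\qedhere
\end{align*}
\end{proof}

The next lemma is the only place where resonance matters.

\begin{Lem}\label{lem:res}
If the basic state is not resonant, then $|\tau|+|\Delta|\gtrsim k$.
\end{Lem}

\begin{proof}
Otherwise, by homogeneity, there is a sequence of $(\tau,\eta,\eps)$ with $k=1$ along which $\tau\to0$ and $\Delta\to0$. Then $\eta^2\to1$, $\br\mu^2\to-z$ and $\omega_2\to1$, so that $\mu Z\to-\bh^2$. By \eqref{eq:Z},
\[
\omega_1=\frac a{\mu Z}\to\frac{z-\bH^2}{\bh^2},\qquad (\mu Z)^2\,b=ad .
\]
Since $\Re\omega_1>0$, the first relation gives $z\ge\bH^2$. The limit of the second is \eqref{eq:res}. If $z>\bH^2$, the state is thus resonant, contrary to assumption.

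If $z=\bH^2$, then \eqref{eq:res} forces $\ba\bH^2=1$. In this case $a=\bH^2b$ identically, so $(\mu Z)^2=\bH^2d\to-\bH^4$. This contradicts $\mu Z\to-\bh^2$.
\end{proof}

\section{Energy estimate}\label{sec:energy}

\begin{proof}[Proof of Proposition~\ref{prop:freq}]
The boundary conditions \eqref{eq:odebc} and Lemma~\ref{lem:vacuum} express all the traces through the front:
\begin{equation}\label{eq:traces}
\begin{aligned}
v_1&=\mu\varphi+O(N),&\qquad \eps^{-1}\Ec&=-\bh\tau\varphi+O(N),\\
\Hc_2&=-\bh\omega_2\varphi+O(kN/|\tau|),&\qquad q&=-\bh^2\omega_2\varphi+O(kN/|\tau|).
\end{aligned}
\end{equation}
On the other hand, Lemma~\ref{lem:plasma} gives $q=\mu Z\varphi+O((1+|Z|)N)$. Comparing the two expressions for $q$, we obtain
\[
|\Delta|\,|\varphi|\lesssim\Bigl(|Z|+\frac k{|\tau|}\Bigr)N .
\]
By Lemma~\ref{lem:res}, the inequality $\gamma\le|\tau|$ and Lemma~\ref{lem:lop},
\[
\gamma\Bigl(|Z|+\frac k{|\tau|}\Bigr)\lesssim\gamma|Z|+\gamma+\frac\gamma{|\tau|}\,|\Delta|\lesssim|\Delta| .
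\]
Since $\Delta\neq0$, it follows that $\gamma|\varphi|\lesssim N$. Then \eqref{eq:traces} yields
\[
k|\varphi|+|q|+|v_1|+|\Hc_2|+\eps^{-1}|\Ec|\lesssim\frac k\gamma\,N .
\]
Finally, \eqref{eq:energy}, applied to the two systems in \eqref{eq:ode}, gives
\[
\gamma\|V\|^2\lesssim|q||v_1|+\eps^{-1}|\Ec||\Hc_2|+N^2\lesssim\frac{k^2}{\gamma^2}\,N^2 .
\]
This proves Proposition~\ref{prop:freq}, and with it Theorem~\ref{thm}.
\end{proof}

\appendix
\section{Optimality of Theorem \ref{thm}}\label{app}

\begin{Prop}\label{prop:sharp}
Assume \eqref{eq:hyp}, and let $0<\eps\le1$.
\begin{enumerate}
\item If the bound \eqref{eq:CDS} holds with some constant $C_\eps$, then $C_\eps\ge c\,\eps^{-2}$ for an absolute constant $c>0$.
\item If the basic state is resonant, the bound \eqref{eq:CDS} does not hold with any constant.
\end{enumerate}
\end{Prop}

\begin{proof}
We take $\gamma=1$ in both parts.

(1) Fix a nonzero $\psi\in C_0^\infty(\Omega)$, and let $U=0$, $\varphi=0$ and $\Wc=(\psi(t,x_1,\eps x_2),0,0)\tm$. Then $g=0$, $f^+=0$ and
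\[
f^-=\eps\,(\p_t\psi,0,\p_2\psi)\tm(t,x_1,\eps x_2).
\]
Thus $\|V\|^2_{L^2_\gamma(\Omega)}$ is a fixed positive multiple of $\eps^{-1}$, whereas $\|f\|^2_{L^2(H^1_\gamma)}\le C\eps$.

(2) The coefficients are real, so we may use complex-valued functions. At $(\tau,\eta)=(0,1)$ we have $\omega_2^2=1$ and, by \eqref{eq:res}, $\omega_1^2=(z-\bH^2)^2/\bh^4>0$. Hence $\Delta(\cdot,1)=a/\omega_1+\bh^2\omega_2$ extends holomorphically to a neighborhood of $\tau=0$, and it vanishes at $\tau=0$. By homogeneity, $|\Delta|\le C|\tau|$ whenever $\eta>0$ and $|\tau|/\eta$ is small.

For large $n$, choose a nonzero smooth $\widehat\varphi$ supported in $\{|\delta|\le1,\ n\le\eta\le n+1\}$. With $r$ as in \eqref{eq:r}, set
\[
\widehat U=\mu\widehat\varphi\,e^{-\omega_1x_1}\,r(-\omega_1),\qquad
\widehat\Wc=\frac{\mu Z\widehat\varphi}{\bh\omega_2}\,e^{-\omega_2x_1}\,(-i\eta,\omega_2,\eps\tau)\tm .
\]
Then $(V,\varphi)\in H^2_\gamma(\Omega)\times H^2_\gamma(\Gamma)$, $f=0$, $g_1=g_2=0$ and
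\[
\widehat g_3=\frac{\eps\tau\Delta}{\bh\omega_2}\,\widehat\varphi,\qquad\text{so that}\qquad |\widehat g_3|\le\frac Cn\,|\widehat\varphi| .
\]
Therefore $\|g\|_{H^1_\gamma(\Gamma)}\le C\|\varphi\|_{L^2_\gamma(\Gamma)}\le Cn^{-1}\|\varphi\|_{H^1_\gamma(\Gamma)}$, which contradicts \eqref{eq:CDS} as $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDS14}
D.~Catania, M.~D'Abbicco, P.~Secchi.
Stability of the linearized MHD-Maxwell free interface problem.
\emph{Commun. Pure Appl. Anal.} \textbf{13} (2014), 2407--2443.

\bibitem{CDS16}
D.~Catania, M.~D'Abbicco, P.~Secchi.
Weak stability of the plasma-vacuum interface problem.
\emph{J. Differential Equations} \textbf{261} (2016); arXiv:1604.03759.

\bibitem{CHW}
R.~M. Chen, J.~Hu, D.~Wang.
Linear stability of compressible vortex sheets in two-dimensional elastodynamics.
\emph{Adv. Math.} \textbf{311} (2017); arXiv:1509.02611.

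\bibitem{CS}
J.-F. Coulombel, P.~Secchi.
The stability of compressible vortex sheets in two space dimensions.
\emph{Indiana Univ. Math. J.} \textbf{53} (2004), 941--1012.

\bibitem{Goed}
J.~P. Goedbloed, S.~Poedts.
\emph{Principles of Magnetohydrodynamics with Applications to Laboratory and Astrophysical Plasmas}.
Cambridge University Press, Cambridge, 2004.

\bibitem{GMWZ}
O.~Gu\`es, G.~M\'etivier, M.~Williams, K.~Zumbrun.
Uniform stability estimates for constant-coefficient symmetric hyperbolic boundary value problems.
\emph{Comm. Partial Differential Equations} \textbf{32} (2007); arXiv:math/0508376.

\bibitem{MT}
N.~Mandrik, Y.~Trakhinin.
Influence of vacuum electric field on the stability of a plasma-vacuum interface.
\emph{Commun. Math. Sci.} \textbf{12} (2014), 1065--1100.

\bibitem{MSTT}
A.~Morando, P.~Secchi, Y.~Trakhinin, P.~Trebeschi.
Stability of an incompressible plasma-vacuum interface with displacement current in vacuum.
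\emph{Math. Methods Appl. Sci.} \textbf{43} (2020), 7465--7483.

\bibitem{MSTTY}
A.~Morando, P.~Secchi, Y.~Trakhinin, P.~Trebeschi, D.~Yuan.
Well-posedness of the two-dimensional compressible plasma-vacuum interface problem.
\emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024).

\bibitem{MST}
A.~Morando, P.~Secchi, P.~Trebeschi.
On the evolution equation of compressible vortex sheets.
\emph{Math. Nachr.} \textbf{293} (2020); arXiv:1806.06740.

\bibitem{SeTr}
P.~Secchi, Y.~Trakhinin.
Well-posedness of the plasma-vacuum interface problem.
\emph{Nonlinearity} \textbf{27} (2014), 105--169.

\bibitem{STW}
P.~Secchi, Y.~Trakhinin, T.~Wang.
Stability and existence of relativistic plasma--vacuum interfaces.
arXiv:2604.26864 (2026).

\bibitem{T12}
Y.~Trakhinin.
Stability of relativistic plasma-vacuum interfaces.
\emph{J. Hyperbolic Differ. Equ.} \textbf{9} (2012), 469--509.

\bibitem{T24}
Y.~Trakhinin.
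On well-posedness of the two-dimensional MHD--Maxwell free interface problem.
\emph{Lobachevskii J. Math.} \textbf{45} (2024), 1511--1523.

\end{thebibliography}

\end{document}
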